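\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Sn}{\mathbb{S}^n}

\title{Lower bounds for the conformal spectrum:\\
a short proof by adding volume elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colbois and El Soufi proved that the round sphere has the lowest conformal
spectrum among closed $n$-manifolds, and that the conformal eigenvalues of any
conformal class satisfy
$(\lambda_{k+1}^c)^{n/2}-(\lambda_k^c)^{n/2}\ge n^{n/2}\omega_n$, where
$\omega_n$ is the volume of the unit $n$-sphere.

We derive both theorems, for all $k$ and all $n\ge2$, from one explicit family of
smooth conformal metrics, obtained by adding a concentrated spherical volume
element to that of the manifold. The proof uses only Rellich's theorem and the
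variational characterization of eigenvalues. The same compactness argument shows
that the topological spectrum of surfaces is nondecreasing in the genus.
\end{abstract}

\bigskip

{\bf 2020 Mathematics Subject Classification}: 58J50, 58E11, 35P15.

\medskip

{\bf Keywords}: Laplacian, conformal spectrum, eigenvalue gap, Rellich's theorem.

\section{Introduction and statement of results}

Throughout, $M$ is a closed connected manifold of dimension $n\ge2$. A Riemannian
metric $g$ on $M$ has a volume $V(g)$ and Laplace eigenvalues
$$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots,$$
repeated according to multiplicity. We write $[g]$ for the set of smooth metrics
conformal to $g$, with no constraint on the volume. The {\it conformal spectrum}
of $(M,[g])$, introduced by Colbois and El Soufi [CE], consists of the numbers
$$\lambda_k^c(M,[g])=\sup_{g'\in[g]}\lambda_k(g')V(g')^{2/n}.$$
For the closed orientable surface $M_\gamma$ of genus $\gamma$, the supremum of
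$\lambda_k(g)V(g)$ over all metrics is denoted by $\lambda_k^{top}(\gamma)$.

Korevaar [K] showed that these quantities are finite. For the round sphere
$(\Sn,g_s)$, Hersch [H] in dimension two, and El Soufi and Ilias [EI] in general,
found that $\lambda_1^c(\Sn,[g_s])=n\omega_n^{2/n}$, where $\omega_n$ is the volume
of the unit sphere. Friedlander and Nadirashvili [FN] proved that
$\lambda_1^c(M,[g])$ is never smaller than this value. Petrides [P2] later
obtained the strict inequality away from the round conformal class, for $n\ge3$ by
means of a sharp Sobolev inequality.

The purpose of this note is to give short proofs of the three theorems of [CE],
which deal with all the eigenvalues. The first compares $M$ with the sphere.

\medskip

{\bf Theorem A} {\it Every conformal class $[g]$ on $M$ satisfies, for all
$k\ge0$,}
$$\lambda_k^c(M,[g])\ge\lambda_k^c(\Sn,[g_s]).$$

\medskip

The second is the gap estimate. It costs nothing to prove it with an additional
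index $l$; for $n\ge3$, this form also appears in the work of Vinokurov [V].

\medskip

{\bf Theorem B} {\it Every conformal class $[g]$ on $M$ satisfies, for all
$k,l\ge0$,
$$\lambda_{k+l}^c(M,[g])^{n/2}\ge
\lambda_k^c(M,[g])^{n/2}+\lambda_l^c(\Sn,[g_s])^{n/2}.$$
In particular,}
$$\lambda_{k+1}^c(M,[g])^{n/2}-\lambda_k^c(M,[g])^{n/2}\ge n^{n/2}\omega_n.$$

\medskip

Summing the gaps, or taking the supremum over the conformal classes of a surface,
one recovers the explicit bounds of [CE].

\medskip

{\bf Corollary} {\it For all $k\ge0$ and $\gamma\ge 0$,}
$$\lambda_k^c(M,[g])\ge n\omega_n^{2/n}k^{2/n}
\qquad\hbox{\it and}\qquad
\lambda_{k+1}^{top}(\gamma)\ge\lambda_k^{top}(\gamma)+8\pi.$$

\medskip

The third theorem concerns the dependence on the genus.

\medskip

{\bf Theorem C} {\it For all $k\ge0$ and $\gamma\ge0$,}
$$\lambda_k^{top}(\gamma+1)\ge\lambda_k^{top}(\gamma).$$

\medskip

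In [CE], the metrics are first made flat near a point. A sphere is then glued in,
and the resulting piecewise smooth metric is smoothed and brought back to the
original conformal class. The errors are controlled by a quasi-isometry estimate
of Dodziuk [D]. The main analytic work is done by spectral convergence theorems
for singular perturbations: that of Takahashi [T] for Theorem A, and those of
Ann\'e [A] for Theorems B and C. Later work, such as [KNPP], still refers to this
gluing argument for the gap estimate.

Our proof of Theorems A and B needs none of these steps or results. Nothing is cut
out of $M$, and the competing metrics, given by formula (\ref{metric}) below, are
smooth and conformal to $g$ from the start. The two theorems correspond to two
values of one parameter in this formula.

Several ingredients are borrowed. The idea of concentrating a sphere at a point
comes from [FN] and [CE], and the matching of eigenvalues in the proof of Theorem
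B is that of [CE]. Lemma 2.1 is a standard semicontinuity argument, and its use
with uniformly bounded extensions, as in our proof of Theorem C, goes back at
least to Rauch and Taylor [RT]. Varying a measure on a fixed conformal manifold is
the point of view of Kokarev [Ko] and of the bubbling analysis in [KNPP] and [V].
Sums of a fixed conformal factor and a bubble are familiar in Yamabe-type
problems, see for instance [AH]. Folding a sphere onto a cap was used by
Nadirashvili [N] and Petrides [P1] to bound $\lambda_2$ from above. The
contribution of this note is the observation that adding volume elements reduces
the lower bounds to Rellich's theorem on two fixed closed manifolds.

\section{Preliminary results}

For a metric $g$, we write
$$\|u\|_g^2=\int u^2\,dv_g,\qquad E_g(u;U)=\int_U|du|_g^2\,dv_g,$$
and we omit $U$ when it is the whole manifold. Under a conformal change,
\begin{equation}\label{conf}
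\|u\|_{f^2g}^2=\int f^n u^2\,dv_g,\qquad
E_{f^2g}(u;U)=\int_U f^{n-2}|du|_g^2\,dv_g .
\end{equation}
The proof rests on two features of these formulas. The first expression is
additive in $f^n$. Since $n\ge2$, both are nondecreasing in $f$. So if $f^n$ is a
sum of two densities, the mass of $u$ splits into two parts, while the $H^1$ norm
of $u$ controls its $H^1$ norm for each density separately. Rellich's theorem then
applies to each part, and no mass can be lost between the two.

We use this theorem in the following form. On a closed Riemannian manifold
$(X,h)$, a bounded sequence in $H^1(X)$ has a subsequence that converges weakly in
$H^1$ and strongly in $L^2$. Along it, $E_h(\,\cdot\,;U)$ is lower semicontinuous
for each measurable set $U$. Moreover, by strong convergence, the $L^2$ norms over
sets whose measure tends to zero also tend to zero.

Let $(N_\eps,g_\eps)$, $0<\eps<1$, be closed Riemannian manifolds. By a
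{\it normalized sequence of energy $L$} we mean functions
$u_\eps\in C^\infty(N_\eps)$, given along some sequence $\eps\to0$, such that
$$\|u_\eps\|_{g_\eps}=1\qquad\hbox{and}\qquad E_{g_\eps}(u_\eps)\to L<\infty.$$

\begin{lemma}\label{lsc}
Let $(X,h)$ be a closed Riemannian manifold, possibly disconnected, and let
$T_\eps:C^\infty(N_\eps)\to H^1(X)$ be linear maps. Suppose that, for every
normalized sequence $u_\eps$ of energy $L$, a subsequence of $T_\eps u_\eps$
converges in $L^2(X)$ to some $v\in H^1(X)$ with $\|v\|_h\ge1$ and $E_h(v)\le L$.
Then, for all $k\ge0$,
$$\liminf_{\eps\to0}\lambda_k(g_\eps)\ge\lambda_k(X,h).$$
\end{lemma}

\noindent{\it Proof:} We may assume that the lower limit $\mu$ is finite. Take a
sequence along which $\lambda_k(g_\eps)\to\mu$. By a dimension count, the span of
the first $k+1$ eigenfunctions of $g_\eps$ contains a function $u_\eps$ of norm
one such that $T_\eps u_\eps$ is orthogonal to the first $k$ eigenfunctions of
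$X$. Since $E_{g_\eps}(u_\eps)\le\lambda_k(g_\eps)$, a subsequence is normalized,
of energy $L\le\mu$. The limit $v$ is still orthogonal to these $k$
eigenfunctions, so
$$\lambda_k(X,h)\le\lambda_k(X,h)\|v\|_h^2\le E_h(v)\le\mu.$$
\hfill$\Box$

\section{Proof of the theorems}

The letter $C$ stands for positive constants independent of $\eps$.

\paragraph{Construction:} Fix a metric $g$ on $M$ and a metric $h\in[g_s]$ on
$\Sn=\mathbb{R}^n\cup\{\infty\}$. In the stereographic coordinate $y$, we have
$h=\varphi^2|dy|^2$, where $\varphi(y)(1+|y|^2)$ lies between two positive
constants. The dilation $x=\eps y$ turns $h$ into $\varphi_\eps^2|dx|^2$, where
\begin{equation}\label{phi}
\varphi_\eps(x)=\frac1\eps\,\varphi\Big(\frac x\eps\Big),\qquad
\frac{C^{-1}\eps}{\eps^2+|x|^2}\le\varphi_\eps(x)\le\frac{C\eps}{\eps^2+|x|^2}.
\end{equation}

Choose a chart $x$ on $M$ whose image contains the closed unit ball, and in which
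$g_{ij}(0)=c^2\delta_{ij}$ for some $c>0$. Put $B_r=\{|x|\le r\}\subset M$ for
$r\le 1$, and write $dv_g=\theta\,dx$, so that $\theta(0)=c^n$. Let
$\chi:M\to[0,1]$ be smooth, supported in $B_1$ and equal to $1$ on $B_{1/2}$. With
either $t=\eps$ (for Theorem A) or $t=1$ (for Theorem B), define
\begin{equation}\label{metric}
g_\eps=f_\eps^2g,\qquad f_\eps^n=t^n+\chi\,\varphi_\eps^n/\theta .
\end{equation}
This is a smooth metric in $[g]$, with volume element
$t^n\,dv_g+\chi\varphi_\eps^n\,dx$. In particular,
\begin{equation}\label{vol}
V(g_\eps)=t^nV(g)+V(h)+o(1)\qquad\hbox{as }\eps\to0.
\end{equation}

To transfer functions from $M$ to the sphere, we fold the sphere onto $B_1$ by the
Lipschitz map
$$F_\eps:\Sn\to B_1,\qquad
F_\eps(y)=\begin{cases}\eps y&\hbox{if }|y|\le1/\eps,\\[2pt]
y/(\eps|y|^2)&\hbox{if }|y|\ge1/\eps.\end{cases}$$
Each branch is a diffeomorphism of a closed cap onto $B_1$. The first carries $h$
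to $\varphi_\eps^2|dx|^2$. The second carries it to $\psi_\eps^2|dx|^2$, where
$$\psi_\eps(x)=\frac1{\eps|x|^2}\,\varphi\Big(\frac{x}{\eps|x|^2}\Big)\le C\eps,$$
because $\varphi(y)\le C|y|^{-2}$. Now $f_\eps\ge t\ge\eps$ everywhere. Also,
$\varphi_\eps\le Cf_\eps$ on $B_{1/2}$ by (\ref{metric}), and
$\varphi_\eps\le C\eps$ outside $B_{1/2}$ by (\ref{phi}). Hence
\begin{equation}\label{dom}
\varphi_\eps+\psi_\eps\le Cf_\eps\qquad\hbox{on }B_1.
\end{equation}

\begin{lemma}\label{split}
Let $u_\eps$ be a normalized sequence of energy $L$ on $(M,g_\eps)$. Along a
subsequence, the functions
$$a_\eps=t^{n/2}u_\eps\quad\hbox{on }M,\qquad
b_\eps=u_\eps\circ F_\eps\quad\hbox{on }\Sn$$
converge in $L^2$ to $a\in H^1(M)$ and $b\in H^1(\Sn)$, and

\smallskip
(i) $\|a\|_g^2+\|b\|_h^2\ge1$,

\smallskip
(ii) $E_g(a)+E_h(b)\le L$,

\smallskip
(iii) $a=0$ in the case $t=\eps$.
\end{lemma}

\noindent{\it Proof:} From (\ref{conf}) and $f_\eps\ge t$, we get, for every
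measurable $U\subset M$,
\begin{equation}\label{a}
\|a_\eps\|_g\le1,\qquad E_g(a_\eps;U)\le t^2E_{g_\eps}(u_\eps;U).
\end{equation}
Changing variables on each cap and using (\ref{dom}), we get
\begin{align*}
\|b_\eps\|_h^2+E_h(b_\eps)
&=\int_{B_1}\Big((\varphi_\eps^n+\psi_\eps^n)\,u_\eps^2
+(\varphi_\eps^{n-2}+\psi_\eps^{n-2})\,|\nabla u_\eps|^2\Big)\,dx\\
&\le C\big(1+E_{g_\eps}(u_\eps)\big),
\end{align*}
where $\nabla$ is the Euclidean gradient. Both sequences are therefore bounded in
$H^1$, and Rellich's theorem provides the limits $a$ and $b$.

\smallskip
(i) It suffices to pass to the limit in
$$1=t^n\int_Mu_\eps^2\,dv_g+\int_{B_1}\chi\,u_\eps^2\,\varphi_\eps^n\,dx
\le\|a_\eps\|_g^2+\|b_\eps\|_h^2.$$

(ii) Fix $R>1$ and let $\eps<R^{-2}$. On $\{|y|\le R\}$, the metric
$$F_\eps^*g_\eps=
\Big(\eps^nt^n+\frac{\chi(\eps y)}{\theta(\eps y)}\,\varphi(y)^n\Big)^{2/n}
g_{ij}(\eps y)\,dy^idy^j$$
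converges uniformly to $h$. The image of this set is $B_{\eps R}$, which is
disjoint from $M\setminus B_{1/R}$. So, by (\ref{a}) and $t\le1$,
$$E_{g_\eps}(u_\eps)\ge
E_g(a_\eps;M\setminus B_{1/R})+(1-o(1))\,E_h(b_\eps;\{|y|\le R\}).$$
Let $\eps\to0$, using lower semicontinuity, and then let $R\to\infty$.

\smallskip
(iii) If $t=\eps$, then $E_g(a_\eps)\to0$ by (\ref{a}), so $a$ is constant. On
$\Omega=B_1\setminus B_{1/2}$, we have $\eps\le C\varphi_\eps$ by (\ref{phi}).
Thus
$$\int_\Omega a_\eps^2\,dv_g\le C\int_\Omega u_\eps^2\,\varphi_\eps^n\,dx
\le C\int_{|y|\ge1/(2\eps)}b_\eps^2\,dv_h .$$
The last integral tends to zero, since $b_\eps$ converges in $L^2$ and the cap
shrinks to a point. Hence $a=0$.
\hfill$\Box$

\paragraph{Proof of Theorem A:} Take $t=\eps$. By Lemma \ref{split}, we may apply
Lemma \ref{lsc} to $X=(\Sn,h)$ and $T_\eps u=u\circ F_\eps$. Together with
(\ref{vol}), this gives
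$$\lambda_k^c(M,[g])\ge\liminf_{\eps\to0}\lambda_k(g_\eps)V(g_\eps)^{2/n}
\ge\lambda_k(h)V(h)^{2/n}.$$
Since $h\in[g_s]$ is arbitrary, the theorem follows.
\hfill$\Box$

\paragraph{Proof of Theorem B:} The case $l=0$ is trivial, and the case $k=0$ is
Theorem A. Let $k,l\ge1$, and rescale $h$ so that
$\lambda_l(h)=\lambda_k(g)=:\lambda$. The disjoint union
$X=(M,g)\sqcup(\Sn,h)$ has at most $k+l$ eigenvalues smaller than $\lambda$, so
$\lambda_{k+l}(X)\ge\lambda$.

Take $t=1$. By Lemma \ref{split}, we may apply Lemma \ref{lsc} to $X$ and
$T_\eps u=(u,u\circ F_\eps)$. Together with (\ref{vol}), this gives
$$\lambda_{k+l}^c(M,[g])^{n/2}\ge\lambda^{n/2}\big(V(g)+V(h)\big)
=\lambda_k(g)^{n/2}V(g)+\lambda_l(h)^{n/2}V(h).$$
The last term is invariant under the rescaling of $h$. We can therefore take the
supremum over $g$ and $h$ in their conformal classes, which proves the first
inequality. The second follows for $l=1$, since the unit sphere has first
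eigenvalue $n$ and volume $\omega_n$.
\hfill$\Box$

\paragraph{Proof of Theorem C:} Let $g$ be a metric on $M=M_\gamma$, with a chart
$x$ as above. Let $\Sigma$ be a torus with an open disc removed. Identify a collar
of its boundary with the annulus $\Omega=\{1/2\le|y|\le1\}$, the boundary being
$\{|y|=1\}$. Fix a metric $g_0$ on $\Sigma$ equal to $|dy|^2$ on $\Omega$, and a
smooth function $\eta:\Sigma\to[0,1]$ equal to $0$ near $\partial\Sigma$ and to
$1$ near the closure of $\Sigma\setminus\Omega$.

Remove the interior of $B_{\eps/2}$ from $M$, and attach $\Sigma$ by identifying
$y\in\Omega$ with $x=\eps y$. This gives an orientable surface $N_\eps$ of genus
$\gamma+1$. Endow it with the smooth metric $g_\eps$ equal to $g$ outside $\Sigma$
and to $(1-\eta)g+\eta\eps^2g_0$ on $\Sigma$. Then
$C^{-1}\eps^2g_0\le g_\eps\le C\eps^2g_0$ on $\Sigma$, and $V(g_\eps)\to V(g)$.
For $u\in C^\infty(N_\eps)$, let $\bar u$ be its mean value on $(\Sigma,g_0)$, and
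define a smooth function on $M$ by
$$T_\eps u=\begin{cases}u&\hbox{on }M\setminus B_\eps,\\
\bar u+(1-\eta)(u-\bar u)&\hbox{on }B_\eps\setminus B_{\eps/2},\\
\bar u&\hbox{on }B_{\eps/2}.\end{cases}$$

Let $u_\eps$ be a normalized sequence of energy $L$, and put
$v_\eps=T_\eps u_\eps$. The Poincar\'e inequality on the fixed surface
$(\Sigma,g_0)$ and the scale invariance of the energy in dimension two give
\begin{equation}\label{poinc}
\int_\Sigma(u_\eps-\bar u_\eps)^2\,dv_{g_0}\le C\,E_{g_0}(u_\eps;\Sigma)\le C .
\end{equation}
Consequently $E_g(v_\eps;B_\eps)\le C$. Since also
$\int_{B_\eps}v_\eps^2\,dv_g\le C\eps^2\int_\Sigma u_\eps^2\,dv_{g_0}\le C$, the
sequence $v_\eps$ is bounded in $H^1(M)$. Pass to a subsequence with limit $v$, as
in Rellich's theorem. By (\ref{poinc}),
$$\int_\Sigma u_\eps^2\,dv_{g_\eps}\le C\eps^2(1+\bar u_\eps^2)
\le C\eps^2+C\int_{B_{\eps/2}}v_\eps^2\,dv_g\longrightarrow0 .$$
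On $M\setminus B_\eps=N_\eps\setminus\Sigma$, we have $v_\eps=u_\eps$ and
$g=g_\eps$. It follows that $\|v\|_g\ge1$, and that $E_g(v;M\setminus B_r)\le L$
for every $r>0$, whence $E_g(v)\le L$. Lemma \ref{lsc} now gives
$$\lambda_k^{top}(\gamma+1)\ge\liminf_{\eps\to0}\lambda_k(g_\eps)V(g_\eps)
\ge\lambda_k(g)V(g),$$
and it remains to take the supremum over $g$.
\hfill$\Box$

\end{document}
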